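\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{capt-of}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\begin{document}

\title{$Z$-knotted shreddings by $3$-gonal bipyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{embedded graph, triangulation, zigzag, bipyramid}

\maketitle

\begin{abstract}
A triangulation of a connected closed surface is $z$-knotted if it has just one zigzag up to reversing.
Pankov and Tyc proved that a triangulation with $m$ zigzags can be made $z$-knotted
by gluing $z$-knotted triangulations of the sphere to at most $m-1$ distinct faces.
We give a short self-contained proof of this theorem which does not use $z$-monodromy.
It shows that all the glued triangulations can be copies of the $3$-gonal bipyramid.
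\end{abstract}

\section{Introduction}
Walk along the edges of a polyhedron, turning alternately as far left and as far right as possible.
The walk eventually closes up.
In a regular polyhedron it traces a {\it Petrie polygon} \cite[Section 2.6]{Coxeter}.
In an arbitrary graph embedded in a surface, such a walk is called a {\it zigzag} \cite{DDS-book}
or a {\it closed left-right path} \cite{GR-book}.
Embedded graphs with only one zigzag are said to be $z$-{\it knotted}.
They are related to the Gauss code problem, see \cite{CrRos} and \cite[Chapter 17]{GR-book}.

Pankov and Tyc \cite{PT} showed that every triangulation of a connected closed surface has a $z$-knotted {\it shredding}:
it becomes $z$-knotted after some of its faces are replaced by triangulated discs.
Their proof assigns to each face a permutation of its six oriented edges, the $z$-monodromy,
and sorts these permutations into seven types, three of which obstruct $z$-knottedness.
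A face of one of these three types is repaired by gluing either a bipyramid or a connected sum of two bipyramids, depending on the type.
One then has to check that the other faces are not spoiled.
Tyc later used monodromies to prove an analogue for $z$-homogeneous triangulations \cite{T1}
and determined how the seven types change when a tetrahedron is glued to a face \cite{T2}.

We prove the theorem of Pankov and Tyc in a slightly stronger form (Theorem \ref{th-main}), with no classification and no case analysis.
There are two steps.
First, if two distinct zigzags meet at an edge, then a $3$-gonal bipyramid glued to either face at this edge
unites them and unites nothing else (Lemma \ref{l-glue}).
Second, the zigzags can be linked into a tree by such edges, and each of these edges can be given its own face (Lemma \ref{l-tree}).

The zigzag of the $3$-gonal bipyramid and its division into three parts appear in \cite[Section 5]{PT},
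and this bipyramid is used in \cite[Section 7]{PT} to repair one of the three types of faces.
Uniting closed trails by exchanging their ends at a common point is a classical way to build Euler tours;
for $4$-regular graphs see Kotzig \cite{Kotzig}.
The graph $T$ of Section 5 is the usual {\it touch-graph} of a circuit partition \cite{Traldi},
here applied to the medial graph of the triangulation.
What we add is the observation that gluing the bipyramid performs exactly one such exchange, whatever the $z$-monodromy of the face,
together with the choice of distinct faces.

\section{Zigzags in triangulations}
Throughout, $\Gamma$ is a triangulation of a connected closed surface, orientable or not.
As in \cite{PT}, its graph is finite and simple, each edge lies in exactly two faces,
and two distinct faces have at most one edge or one vertex in common.

A sequence of edges $\{e_i\}_{i\in{\mathbb N}}$ is a {\it zigzag} if, for all $i$,
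the edges $e_i,e_{i+1}$ are distinct and lie in a face $F_i$, the faces $F_i,F_{i+1}$ are distinct,
and $e_i,e_{i+2}$ have no common vertex.
Such a sequence is periodic, and we regard it as cyclic.

A {\it corner} is a pair $(F,v)$, where $F$ is a face and $v$ is a vertex of $F$.
If $u,w$ are the other two vertices of $F$, we denote this corner by $uvw$ or, equivalently, by $wvu$.
Let $C(\Gamma)$ be the graph whose vertices are the corners, with $(F,v)$ and $(F',v')$ joined when $F\cap F'$ is the edge $vv'$.
In other words, $uvw$ is joined to $vwt$ when $t\ne u$.
The corner $uvw$ has exactly two neighbours, one across the edge $uv$ and one across the edge $vw$.
Thus $C(\Gamma)$ is a disjoint union of cycles.

Given a zigzag, let $v_i$ be the common vertex of $e_i$ and $e_{i+1}$.
Then $F_i\cap F_{i+1}=e_{i+1}=v_iv_{i+1}$, and the corners $(F_i,v_i)$ run around a cycle of $C(\Gamma)$.
Conversely, the edges of $\Gamma$ crossed in running around a cycle of $C(\Gamma)$ form a zigzag,
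since consecutive corners $uvw,vwt$ give edges $uv,vw,wt$ with $uv$ and $wt$ disjoint.
The two directions of a cycle give a zigzag and its reverse.
From now on we do not distinguish a zigzag from its reverse, so that
{\it the zigzags of $\Gamma$ are the cycles of $C(\Gamma)$}.
In particular, every corner lies on exactly one zigzag, and $\Gamma$ is $z$-{\it knotted} when $C(\Gamma)$ is a single cycle.

\begin{exmp}\label{ex-bp}{\rm
The $3$-gonal bipyramid $BP_3$ with base $bcx$ and apices $a,y$ consists of the face $abc$ and the disc $D$
formed by the faces $abx$, $acx$, $bxy$, $cxy$, $bcy$ (Fig.1).
The fifteen corners of $D$ split into three paths:
\begin{align*}
P_1&:\quad bax,\ axc,\ xcy,\ cyb,\ ybx,\ bxa,\ xac;\\
P_2&:\quad abx,\ bxy,\ xyc,\ ycb;\\
P_3&:\quad acx,\ cxy,\ xyb,\ ybc.
\end{align*}
If $P_3^{-1}$ denotes the reverse of $P_3$, then
$$P_2,\ cba,\ P_1,\ acb,\ P_3^{-1},\ cab$$
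is a cycle through all eighteen corners of $BP_3$.
Hence $BP_3$ is $z$-knotted.
}\end{exmp}

\begin{center}
\begin{tikzpicture}[scale=0.85]
\coordinate (A) at (0,3.4);
\coordinate (B) at (-2.2,0);
\coordinate (C) at (2.2,0);
\coordinate (X) at (0,1.9);
\coordinate (Y) at (0,0.8);
\coordinate (A1) at (0,-1.2);
\coordinate (B1) at (2.6,2.6);
\coordinate (C1) at (-2.6,2.6);
\draw[line width=1.6pt] (A)--(B)--(C)--cycle;
\draw[thick] (A)--(X)--(Y) (B)--(X)--(C) (B)--(Y)--(C);
\draw[dashed] (B)--(A1)--(C) (C)--(B1)--(A) (A)--(C1)--(B);
\foreach \p in {A,B,C,X,Y,A1,B1,C1} \draw[fill=black] (\p) circle (2pt);
\node[above] at (A) {$a$};
\node[left] at (B) {$b$};
\node[right] at (C) {$c$};
\node[above right] at (X) {$x$};
\node[below] at (Y) {$y$};
\node[below] at (A1) {$a'$};
\node[right] at (B1) {$b'$};
\node[left] at (C1) {$c'$};
\end{tikzpicture}
\captionof{figure}{The disc $D$. The dashed faces are used in Section 4.}
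\end{center}

\section{Main result}
Let $F$ be a face of $\Gamma$, let $F'$ be a face of another triangulation $\Gamma'$,
and let $g:\partial F\to\partial F'$ be a homeomorphism sending vertices to vertices.
Deleting the interiors of the two faces and identifying their boundaries by $g$ gives a triangulation,
the {\it connected sum} $\Gamma\#_g\Gamma'$.
A {\it shredding} of $\Gamma$ is a triangulation
\begin{equation}\label{eq-sum}
(\cdots((\Gamma\#_{g_1}\Gamma_1)\#_{g_2}\Gamma_2)\cdots)\#_{g_k}\Gamma_k,
\end{equation}
where $\Gamma_1,\dots,\Gamma_k$ are triangulations of the sphere glued to pairwise distinct faces $F_1,\dots,F_k$ of $\Gamma$.
For $k=0$ this is $\Gamma$ itself.

\begin{theorem}\label{th-main}
Let $\Gamma$ be a triangulation of a connected closed surface with exactly $m$ zigzags up to reversing.
Then $\Gamma$ has a $z$-knotted shredding \eqref{eq-sum} in which $k=m-1$
and every $\Gamma_i$ is a copy of the $z$-knotted triangulation $BP_3$ of the sphere.
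\end{theorem}

This contains both assertions of the main theorem of \cite{PT}:
a $z$-knotted shredding exists, and it can be obtained from at most $m-1$ $z$-knotted triangulations of the sphere.

\section{Gluing lemma}
Let $F$ be a face of $\Gamma$ and let $e$ be an edge of $F$.
Name the vertices of $F$ by $a,b,c$ so that $e=bc$, and replace $F$ by the disc $D$ of Example \ref{ex-bp}.
The resulting triangulation $\widetilde\Gamma$ is a connected sum of $\Gamma$ and $BP_3$.
We call this operation {\it gluing $BP_3$ to $F$ at $e$}.

\begin{lemma}\label{l-glue}
Suppose that the corners of $F$ at the two ends of $e$ lie on distinct zigzags $Z,Z'$.
Then the zigzags of $\widetilde\Gamma$ are the following:
one zigzag uniting $Z$ and $Z'$, and one zigzag for each of the remaining zigzags of $\Gamma$.
Every corner of a face other than $F$ lies on the zigzag of $\widetilde\Gamma$ that comes from its zigzag in $\Gamma$.
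\end{lemma}

\begin{proof}
Let $bca'$, $cab'$, $abc'$ be the faces of $\Gamma$ that share an edge with $F$ (Fig.1).
The left column below shows the three corners of $F$ between their neighbours in $C(\Gamma)$.
The right column shows the three paths of Example \ref{ex-bp}, which contain all the new corners, between their neighbours in $C(\widetilde\Gamma)$.
$$
\begin{array}{ccc@{\qquad\qquad}ccc}
c'ba, & bac, & acb' & c'ba, & P_1, & acb'\\
c'ab, & abc, & bca' & c'ab, & P_2, & cba'\\
b'ac, & acb, & cba' & b'ac, & P_3, & bca'
\end{array}
$$
Elsewhere the two graphs agree.
So $C(\widetilde\Gamma)$ is obtained from $C(\Gamma)$ by replacing the two edges
$$\{abc,\,bca'\},\ \{acb,\,cba'\}\qquad\mbox{by}\qquad\{abc,\,cba'\},\ \{acb,\,bca'\}$$
and then stretching the three corners of $F$ into paths.
One deleted edge lies on $Z$ and the other on $Z'$.
Their deletion opens these two cycles into paths, and the new edges join the two paths into one cycle.
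The exchange does not touch the other cycles, and the stretching only makes cycles longer.
\end{proof}

\section{Proof of Theorem \ref{th-main}}
We define a graph $T$, possibly with loops and multiple edges, whose vertices are the $m$ zigzags of $\Gamma$
and whose edges are the edges of $\Gamma$.
If an edge $e=uv$ lies in a face $F$, then in $T$ it joins the zigzags through the corners $(F,u)$ and $(F,v)$.
The second face $F'$ at $e$ gives the same pair of zigzags,
because $(F,u)$ is a neighbour of $(F',v)$ and $(F,v)$ is a neighbour of $(F',u)$.

\begin{lemma}\label{l-tree}
There are edges $e_1,\dots,e_{m-1}$ forming a spanning tree of $T$
and pairwise distinct faces $F_1,\dots,F_{m-1}$ of $\Gamma$ such that $e_i$ lies in $F_i$ for all $i$.
\end{lemma}

\begin{proof}
The three edges of any face form a closed trail in $T$, passing through the zigzags of its three corners.
Every zigzag lies on such a trail, and the trails of adjacent faces share an edge.
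Since the surface is connected, so is $T$.

Let $e_1,\dots,e_{m-1}$ be the edges of any spanning tree.
A tree has no closed trail, so each face contains at most two of these edges.
In the dual graph of $\Gamma$ they therefore form a disjoint union of paths and cycles.
Direct each of these paths and cycles, and let $F_i$ be the face to which $e_i$ points.
No face is chosen twice.
\end{proof}

Now glue $BP_3$ to $F_i$ at $e_i$, successively for $i=1,\dots,m-1$.
Let $T_i$ be the spanning forest of $T$ with edges $e_1,\dots,e_i$.
We claim that after $i$ gluings the zigzags are in one-to-one correspondence with the components of $T_i$,
in such a way that each corner of a face of $\Gamma$ not yet replaced
lies on the zigzag corresponding to the component of its original zigzag.

For $i=0$ there is nothing to prove.
Suppose that the claim holds for some $i<m-1$.
The face $F_{i+1}$ has not been replaced, and $e_{i+1}$ joins two distinct components of $T_i$.
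Hence the corners of $F_{i+1}$ at the ends of $e_{i+1}$ lie on the two distinct zigzags corresponding to these components.
By Lemma \ref{l-glue}, the next gluing unites exactly these two zigzags, which gives the claim for $i+1$.

The forest $T_{m-1}$ is connected, so the final shredding has a single zigzag. \qed

\begin{rem}{\rm
The description of $C(\widetilde\Gamma)$ in the proof of Lemma \ref{l-glue} is valid for every gluing of $BP_3$ to a face,
and an exchange of two edges lowers the number of cycles by at most one.
Thus no shredding by fewer than $m-1$ copies of $BP_3$ is $z$-knotted.
}\end{rem}

\end{document}
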